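\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[example]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ta}{\theta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\hf}{\frac12}
\newcommand{\lowert}{\text{lower terms}}
\newcommand{\highert}{\text{higher terms}}

\begin{document}

\title[Bernstein operators and super-Schur functions]
{Bernstein operators and super-Schur functions:\\ a proof by triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alarie-V\'ezina, Blondeau-Fournier, Lapointe and Mathieu showed that each of the
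four families of Schur functions in superspace is created by the modes of a super
Bernstein operator. We give a short proof of this theorem, for all four families,
starting from the orthogonality that defines the Macdonald superpolynomials.
The main step is to compute what one operator does when a variable is added.
No Pieri rule, key polynomial or sign-reversing involution is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials specialize at $q=t$ to the Schur functions, whatever the
common value of the parameters. Their analogues in superspace, the
$P_\La(q,t)$ of \cite{BDLM1,BDLM2}, still depend on this value. The two extreme
choices define the super-Schur functions
\begin{equation}\label{limits}
s_\La=\lim_{q\to0}P_\La(q,q),\qquad \bar s_\La=\lim_{q\to\infty}P_\La(q,q).
\end{equation}
Together with the dual bases $s^*_\La$ and $\bar s^*_\La$, these make four families.
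Three other descriptions of them have been found (see \cite{Comp} for a survey):
\begin{enumerate}
\item by key polynomials \cite{BDLM2};
\item by Pieri rules and tableaux, conjectured in \cite{BM} and derived from (1)
in \cite{JL};
\item by super Bernstein operators, which add one row at a time \cite{ABLM}.
\end{enumerate}

The only proof of (3) that we know of is the original one, which rests on (2).
It takes three Pieri rules from \cite{JL}, establishes a fourth by an involution,
and then cancels decorated diagrams, once for $s_\La$ and once for $s_\La^*$.
A triple induction determines the action of a derivative $\partial_{\tilde e_0}$
on $s_\La$. Two duality theorems, from \cite{BDLM2} and \cite{JL}, then give the
other two families.

\medskip

Here we go from \eqref{limits} to (3) directly. Let $F_\La$ be the function created by
the operators meant for $s_\La$. We show that $F_\La$ is lower triangular in the monomial
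basis and upper triangular in a multiplicative basis $\check h_\La$. The first fact
follows from the one-line identity \eqref{key}, and the second can be read off the
definition of the operators. As $q\to0$, the linear equations that define
$P_\La(q,q)$ ask for exactly these two properties, so $F_\La=s_\La$. The same
triangularities identify the other three families. Apart from the definitions and
standard facts on the classical bases, the proof uses no earlier result.

\medskip

Several ideas are borrowed. Characterizing the Schur functions by two opposite
triangularities is classical \cite{Mac}. In superspace, the triangularity of the
elementary basis and the duality between the homogeneous and monomial bases are due to
\cite{DLM}. A circle is counted as half a box in \cite{BDLM1}, and half-integer parts
are used systematically in \cite{GMT}. From \cite{ABLM} we take the operators, the use
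of $\partial_{\tilde e_0}$ to pass between odd and even modes, and the plan of reaching
$\bar s_\La$ and $\bar s^*_\La$ by conjugating with an automorphism $\varphi$.
Our contribution is Lemma~\ref{top} and the route from it to the theorem.

\medskip

Sections~\ref{Sclassical} and \ref{Ssuper} fix the notation, first for symmetric
functions and then in superspace. The theorem is stated and proved in
Section~\ref{Smain}, and Section~\ref{Sout} comments on the scope of the method.
Appendix~\ref{App} checks that our operators are the components of the vertex
operators of \cite{ABLM}.

\section{Schur polynomials and Bernstein operators}\label{Sclassical}

Let $A=\mathbb Q[x_1,x_2,\ldots]$ be the ring of symmetric functions in
$z_1,z_2,\ldots$, where $x_k=\frac1k\sum_i z_i^k$. Put
\[
H(u)=\sum_{k\ge0}h_ku^k=\exp\Bigl(\sum_{k>0}x_ku^k\Bigr),\qquad
E(u)=\sum_{k\ge0}e_ku^k=\frac1{H(-u)}.
\]
For the Hall scalar product, the adjoint of multiplication by $x_k$ is
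$x_k^\perp=\frac1k\partial_{x_k}$. Hence $H^\perp(u)=\sum_k h_k^\perp u^k$ is the
translation $x_k\mapsto x_k+u^k/k$, and $E^\perp(-u)$ is its inverse. In particular,
\begin{equation}\label{transl}
H^\perp(u):\ H(y)\mapsto \frac{H(y)}{1-uy},\qquad
E^\perp(-u):\ H(y)\mapsto(1-uy)H(y).
\end{equation}
Bernstein's theorem \cite[pp.~95--96]{Mac} says that the modes of
$H(u)E^\perp(-1/u)$ create the Schur functions row by row. We do not assume it.
It is the purely bosonic case of Theorem~\ref{main}.

\section{Superpolynomials and generating functions}\label{Ssuper}

\subsection{Superpartitions and multiplicative bases}
Pair each $z_i$ with an anticommuting variable $\eta_i$, and let
$\ta_k=\sum_i\eta_iz_i^{k-1}$. The ring of symmetric superfunctions is
$\cA=A\otimes\bigwedge[\ta_1,\ta_2,\ldots]$. It is graded by the degrees in $z$ and in
$\eta$, and each homogeneous component has finite dimension. Define $\tilde h_k$ and
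$\tilde e_k$ by
\begin{equation}\label{gen}
\Theta(u)=\sum_{k\ge0}\ta_{k+1}u^k,\qquad
\sum_{k\ge0}\tilde h_ku^k=\Theta(u)H(u),\qquad
\sum_{k\ge0}\tilde e_k(-u)^k=\frac{\Theta(u)}{H(u)}.
\end{equation}
Either family can replace the $\ta_k$ as free odd generators over $A$. Explicitly,
$\tilde e_k$ is the sum of the products $\eta_iz_{j_1}\cdots z_{j_k}$ with
$j_1<\cdots<j_k$ all different from $i$.

\medskip

Row $i$ of the diagram of a superpartition $\La=(\La^{\rm a};\La^{\rm s})$ has
$\La_i^*$ boxes, followed by $\epsilon_i=\La_i^\circledast-\La_i^*\in\{0,1\}$ circles.
We record it as $a_i=\La^*_i+\epsilon_i/2$. A superpartition is then a sequence
\[
\La=[a_1,\ldots,a_\ell],\qquad a_1\ge\cdots\ge a_\ell>0,\qquad a_i\in\tfrac12\mathbb Z,
\]
in which no non-integer is repeated. For example, $(3,0;3,1)=[\frac72,3,1,\hf]$.
Trailing zeros are ignored. We call $w(\La)=a_1$ the width, with $w(\emptyset)=0$.
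Putting a row $a$ on top of $\La$ gives a superpartition $[a,\La]$ exactly when
$w(\La)\le\lfloor a\rfloor$.

Superpartitions of the same degrees are ordered \emph{lexicographically} by these
sequences. The symbol $<$ and the words ``lower'' and ``higher'' refer to this total
order. It refines the dominance order, which asks for dominance of both $\La^*$ and
$\La^\circledast$, because $a_i=\hf(\La_i^*+\La_i^\circledast)$.

\medskip

For an integer $n\ge0$, set
\[
\zeta_i^{n}=z_i^n,\quad \zeta_i^{n+\hf}=\eta_iz_i^n,\qquad
h_{n+\hf}=\tilde h_n,\qquad \check h_n=h_n,\quad \check h_{n+\hf}=\ta_{n+1}.
\]
The monomial function $m_\La$ is the sum of the distinct terms in the orbit of
$\zeta_1^{a_1}\cdots\zeta_\ell^{a_\ell}$ under permutations of the indices.
This is its leading monomial when exponent sequences are compared lexicographically.
The $m_\La$ form a basis of $\cA$, as do the products
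$h_\La=h_{a_1}\cdots h_{a_\ell}$ and the products
$\check h_\La=\check h_{a_1}\cdots\check h_{a_\ell}$. The last two bases are related by
the algebra automorphism $\varphi$ that fixes $A$ and sends $\Theta(u)$ to
$\Theta(u)H(u)$:
\begin{equation}\label{phi}
\varphi(\check h_\La)=h_\La,\qquad \varphi(\tilde e_k)=(-1)^k\ta_{k+1}.
\end{equation}

We index the elementary basis by columns. Reading the columns of $\La$ from right to
left, write $e_k$ for a column of $k$ boxes and $\tilde e_k$ for a column of $k$ boxes
and a circle. Call the product $e^\La$. These factors have leading monomials
$z_1\cdots z_k$ and $z_1\cdots z_k\eta_{k+1}$, which multiply to
$\zeta_1^{a_1}\cdots\zeta_\ell^{a_\ell}$. Therefore
\begin{equation}\label{etri}
e^\La=m_\La+\lowert.
\end{equation}
The factor $\tilde e_0$ occurs in $e^\La$ exactly when the first row has a circle.
In that case $e^\La=\tilde e_0\,e^{\hat\La}$, where $\hat\La$ is $\La$ with this
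circle erased.

\subsection{Adding a variable}
Extend the Hall scalar product to $\cA$ by requiring $\ta_k^\perp=\partial_{\ta_k}$.
The monomials in the $x_k$ and $\ta_k$ are then orthogonal and have positive norms.%
\footnote{This is the normalization of \cite{JL}. The weights displayed in
\cite{ABLM,BDLM2} carry an extra sign $(-1)^{\binom m2}$ in fermionic degree $m$.
That sign does not affect $P_\La$ and only rescales the dual bases. It has to be
dropped for the rule $\ta_k^\perp=\partial_{\ta_k}$, used in \cite{ABLM}, to hold.}

Let $f^+$ denote $f\in\cA$ evaluated with an extra pair of variables $(z_0,\eta_0)$.
The map $f\mapsto f^+$ is the translation $x_k\mapsto x_k+z_0^k/k$,
$\ta_{k+1}\mapsto\ta_{k+1}+\eta_0z_0^k$. By Taylor's formula and \eqref{gen},
\begin{equation}\label{taylor}
f^+=\Bigl(1+\eta_0\sum_{k\ge0}z_0^k\,\partial_{\ta_{k+1}}\Bigr)H^\perp(z_0)f
=\sum_{a=0,\hf,1,\ldots}\zeta_0^{\,a}\;h_a^\perp f.
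\end{equation}
So $h_a^\perp$ extracts the coefficient of $\zeta_0^a$. Iterating this gives
$\langle h_\La,m_\Om\rangle=\delta_{\La\Om}$. We shall use the subspaces
\[
\cA_{\le a}=\operatorname{span}\{m_\Om: w(\Om)\le a\},\qquad
\cI_{>a}=\operatorname{span}\{\check h_\Om: w(\Om)>a\}.
\]
An element $f$ lies in $\cA_{\le a}$ exactly when $f^+$ has degree at most $a$ in
$\zeta_0$, that is, when $h_b^\perp f=0$ for all $b>a$. By \eqref{etri}, the $e^\Om$
with $w(\Om)\le a$ also span $\cA_{\le a}$. The space $\cI_{>a}$ is the ideal generated
by the $\check h_b$ with $b>a$.

\subsection{Schur superpolynomials}
The Macdonald superpolynomials are the unique family that is unitriangular in the
$m_\La$ for the dominance order and orthogonal for a certain $(q,t)$-scalar product
\cite[Theorem~1]{BDLM2}. At $t=q$, this scalar product is $\langle Tf,g\rangle$, where
$T$ is the self-adjoint algebra automorphism that fixes $A$ and sends $\Theta(u)$ to
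$\Theta(qu)$. Write $P_\La=P_\La(q,q)$, and let $M_\La$ be the span over $\mathbb Q(q)$
of the $m_\Om$ with $\Om<\La$. The $P_\Om$ with $\Om<\La$ also span $M_\La$, so
\begin{equation}\label{GS}
P_\La\in m_\La+M_\La,\qquad \langle TP_\La,M_\La\rangle=0.
\end{equation}
This is all that we use about $P_\La$. The super-Schur functions of types I and II are
the limits $s_\La$ and $\bar s_\La$ in \eqref{limits}, whose existence we shall reprove.
Those of types I$^*$ and II$^*$ are defined by
$\langle s^*_\La,s_\Om\rangle=\langle\bar s^*_\La,\bar s_\Om\rangle=\delta_{\La\Om}$.

\section{Super Bernstein operators}\label{Smain}

Let $D=\partial_{\tilde e_0}$ be the odd derivation that kills $A$ and satisfies
$D\tilde e_k=\delta_{k0}$. Then $D^2=0$, and \eqref{gen} gives $D\ta_{k+1}=h_k$.
With the convention $\ta_j=0$ for $j\le0$, put
\[
\beta_n=\sum_{r>0}\ta_{r+n}\partial_{\ta_r},\qquad
V_\pm(u)=\exp\Bigl(\mp\sum_{n>0}\frac{u^{\pm n}}n\beta_{\pm n}\Bigr).
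\]
The $\beta_n$ are even derivations that shift the index of $\ta_r$ by $n$, and
$\beta_n^\perp=\beta_{-n}$. So the $V_\pm(u)$ are algebra homomorphisms fixing $A$, and
\begin{equation}\label{V}
V_+(u):\ \ta_r\mapsto\ta_r-u\ta_{r+1},\qquad
V_-(u):\ \Theta(y)\mapsto\frac{\Theta(y)}{1-y/u},\qquad
V_-(1/u)^\perp=V_+(u)^{-1}.
\end{equation}
The four super Bernstein operators of \cite{ABLM} have the following even and odd
components (see Appendix~\ref{App}):
\begin{equation}\label{ops}
\begin{aligned}
B^{(1)}(u)&=\Theta(u)E^\perp(-1/u), & B^{(0)}(u)&=D\,B^{(1)}(u),\\
C^{(0)}(u)&=H(u)E^\perp(-1/u), & C^{(1)}(u)&=D^\perp C^{(0)}(u),\\
\bar B^{(0)}(u)&=V_+(u)H(u)E^\perp(-1/u), & \bar B^{(1)}(u)&=\ta_1\bar B^{(0)}(u),\\
\bar C^{(1)}(u)&=\Theta(u)H(u)E^\perp(-1/u)V_-(u),\qquad &
\bar C^{(0)}(u)&=\partial_{\ta_1}\bar C^{(1)}(u).
\end{aligned}
\end{equation}
For $X=B,C,\bar B,\bar C$, we write $X_{n+\epsilon/2}$ for the coefficient of $u^n$ in
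$X^{(\epsilon)}(u)$. This is the mode $X_n^{(\epsilon)}$ of \cite{ABLM}. In all four
cases $X_0\cdot1=1$.

\begin{theorem}[{\cite[Propositions 4.1 and 4.5, Corollary 4.10]{ABLM}}]\label{main}
For every superpartition $\La=[a_1,\ldots,a_\ell]$,
\begin{align*}
s_\La&=B_{a_1}\cdots B_{a_\ell}\cdot1, & s^*_\La&=C_{a_1}\cdots C_{a_\ell}\cdot1,\\
\bar s_\La&=\bar B_{a_1}\cdots\bar B_{a_\ell}\cdot1, &
\bar s^*_\La&=\bar C_{a_1}\cdots\bar C_{a_\ell}\cdot1.
\end{align*}
\end{theorem}

\begin{example}
Take $\La=(0;3)=[3,\hf]$. Then
$B_3B_{\hf}\cdot1=D(\ta_4\ta_1)=h_3\ta_1-\ta_4$, which is
$\check h_\La-\check h_{[7/2]}$. Now $h_3\ta_1$ is the sum of all the $m_\Om$ of its
degrees, and $\ta_4=m_{[7/2]}$ is the only one higher than $m_\La$. So the result is
both $\check h_\La+\highert$ and $m_\La+\lowert$. The proof begins by showing that
this always happens.
\end{example}

\subsection{Type-I Bernstein operators}
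For an integer $n\ge0$, the definitions read
\begin{equation}\label{modes}
B_{n+\hf}=\sum_{r\ge0}(-1)^r\ta_{n+r+1}\,e_r^\perp,\qquad
B_n=DB_{n+\hf}=\sum_{r\ge0}(-1)^r\bigl(h_{n+r}-\ta_{n+r+1}D\bigr)e_r^\perp.
\end{equation}

\begin{lemma}\label{top}
Let $n=\lfloor a\rfloor\ge0$ and $f\in\cA_{\le n}$. Then $B_af\in\cA_{\le a}$ and
$h_a^\perp B_af=f$.
\end{lemma}

\begin{proof}
Put $g=B_{n+\hf}f$. The $e_r^\perp$ are differential operators with constant
coefficients, so they commute with the translation $f\mapsto f^+$. Also
$\eta_0f^+=\eta_0H^\perp(z_0)f$ by \eqref{taylor}, whence
$\eta_0E^\perp(-z_0)f^+=\eta_0f$. Therefore
\begin{equation}\label{key}
g^+=\sum_{r\ge0}(-1)^r\bigl(\ta_{n+r+1}+\eta_0z_0^{n+r}\bigr)e_r^\perp f^+
=B_{n+\hf}(f^+)+\eta_0z_0^n\,f.
\end{equation}
The term $B_{n+\hf}(f^+)$ has degree at most $n$ in $\zeta_0$, because $f^+$ does.
This proves the case $a=n+\hf$.

For $a=n$, expand $g\in\cA_{\le n+\hf}$ in the $e^\Om$ and collect the terms containing
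$\tilde e_0$. This gives $g=\tilde e_0g_1+g_2$, where $g_1,g_2\in\cA_{\le n}$ do not
involve $\tilde e_0$. Hence $B_nf=Dg=g_1\in\cA_{\le n}$. The coefficient of
$\eta_0z_0^n$ in $g^+=(\tilde e_0+\eta_0)g_1^++g_2^+$ is $h_n^\perp g_1$, and by
\eqref{key} it equals $f$.
\end{proof}

\begin{proposition}\label{tri}
The function $F_\La=B_{a_1}\cdots B_{a_\ell}\cdot1$ satisfies
\[
F_\La=m_\La+\lowert,\qquad F_\La=\check h_\La+\highert.
\]
\end{proposition}

\begin{proof}
Both claims hold for $\La=\emptyset$. Assume them for $\La$, and let
$w(\La)\le\lfloor a\rfloor$. Then $F_\La\in\cA_{\le\lfloor a\rfloor}$. By
Lemma~\ref{top}, $(B_aF_\La)^+$ is $\zeta_0^aF_\La$ plus terms of smaller degree in
$\zeta_0$. Regarding $\zeta_0$ as the first variable, we obtain
$B_aF_\La=m_{[a,\La]}+\lowert$.

Next, \eqref{modes} shows that $B_aF_\La\equiv\check h_aF_\La$ modulo $\cI_{>a}$.
If $\Om>\La$, then $\check h_a\check h_\Om$ is zero, or lies in $\cI_{>a}$, or equals
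$\check h_{[a,\Om]}$. Hence $B_aF_\La=\check h_{[a,\La]}+\highert$.
\end{proof}

In particular the $F_\La$ form a basis. By \eqref{phi},
$\varphi F_\Om=h_\Om+\highert$. Since the $h_\Om$ and $m_\Om$ are dual,
\begin{equation}\label{pair}
\langle\varphi F_\Om,g\rangle=\delta_{\Om\La}
\qquad\text{whenever } g=m_\La+\lowert\text{ and }\Om\ge\La.
\end{equation}

\subsection{The two limits}
We now identify $F_\La$ with $s_\La$, which is the type-I case of Theorem~\ref{main}.
The same argument treats $q\to\infty$.

\begin{proposition}\label{lim}
Both limits in \eqref{limits} exist. Moreover, $s_\La=F_\La$ and
$\bar s^*_\La=\varphi(s_\La)$.
\end{proposition}

\begin{proof}
Let $S$ and $S'$ be the algebra automorphisms that fix $A$ and satisfy
$S\tilde h_k=q^{-k}\tilde h_k$ and $S'\tilde e_k=q^{-k}\tilde e_k$. The first is diagonal
on the $h_\Om$, so it preserves the orthogonal complement of $M_\La$. The second is
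diagonal on the $e^\Om$, so it preserves $M_\La$ by \eqref{etri}. Thus \eqref{GS} gives
\[
\langle STP_\La,M_\La\rangle=0=\langle P_\La,TS'M_\La\rangle.
\]
By \eqref{gen}, $S$ sends $\Theta(u)$ to $\Theta(u/q)H(u/q)/H(u)$, and $S'$ sends it to
$\Theta(u/q)H(u)/H(u/q)$. Hence $ST=\varphi_q$ and $TS'=\varphi_{1/q}$, where
$\varphi_q$ is the algebra automorphism fixing $A$ with
\[
\varphi_q:\ \Theta(u)\mapsto\Theta(u)\,\frac{H(u)}{H(qu)}.
\]
This map is polynomial in $q$, and $\varphi_0=\varphi$.

Write $P_\La=F_\La+\sum_{\Gamma<\La}c_\Gamma F_\Gamma$. We have found two square linear
systems for the $c_\Gamma$:
\[
\langle\varphi_qP_\La,F_\Om\rangle=0\quad(\Om<\La),\qquad\qquad
\langle\varphi_{1/q}F_\Om,P_\La\rangle=0\quad(\Om<\La).
\]
The matrix of the first at $q=0$, and that of the second at $q=\infty$, are
unitriangular by \eqref{pair}. By Cramer's rule, both limits exist and solve the
limiting systems.

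At $q=0$ the constant terms $\langle\varphi F_\La,F_\Om\rangle$ vanish, by \eqref{pair}.
So every $c_\Gamma$ tends to $0$, and $s_\La=F_\La$. At $q=\infty$ we get
$\langle\varphi F_\Om,\bar s_\La\rangle=0$ for $\Om<\La$. For $\Om\ge\La$ this scalar
product is $\delta_{\Om\La}$, again by \eqref{pair}. Hence
$\bar s^*_\Om=\varphi F_\Om$.
\end{proof}

\subsection{Type-I$^*$ Bernstein operators}
Let $n\ge w(\La)$ be an integer. We must show that
$C_as^*_\La=s^*_{[a,\La]}$ for $a=n$ and for $a=n+\hf$.

\medskip

For $a=n$ we have $C_n=\sum_r(-1)^rh_{n+r}e_r^\perp$, and we check that
$\langle C_ns_\La^*,s_\Om\rangle=\delta_{\Om,[n,\La]}$ for every $\Om$.

Suppose $w(\Om)\le n$. Then $s_\Om\in\cA_{\le n}$, so
\[
C_n^\perp s_\Om=\sum_{r\ge0}(-1)^re_rh_{n+r}^\perp s_\Om=h_n^\perp s_\Om.
\]
This is $0$ if $w(\Om)<n$, and by Lemma~\ref{top} it is $s_\Gamma$ if
$\Om=[n,\Gamma]$. Pairing with $s_\La^*$ gives the required value.

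Suppose $w(\Om)>n$. By Proposition~\ref{tri}, such $s_\Om$ span $\cI_{>n}$. So
$s^*_\La$ lies in the orthogonal complement $W$ of this ideal, and it suffices to show
that $C_nW\subseteq W$. Now $W$ is the common kernel of the $h_k^\perp$ and
$\partial_{\ta_k}$ for integers $k>n$, that is,
\[
W=(A\cap\cA_{\le n})\otimes{\textstyle\bigwedge}[\ta_1,\ldots,\ta_n].
\]
The operator $C_n$ acts only on the factor $A$, where it agrees with $B_n$ by
\eqref{modes}. It therefore preserves $W$, by Lemma~\ref{top}.

\medskip

For $a=n+\hf$, combine the type-I formula with $B_k=DB_{k+\hf}$ and $D^2=0$. We find that
$Ds_\Om=s_{\hat\Om}$ if the first row of $\Om$ has a circle, and $Ds_\Om=0$ otherwise.
(This is \cite[Lemma~B.1]{ABLM}.) By duality,
\[
C_{n+\hf}s_\La^*=D^\perp s^*_{[n,\La]}=s^*_{[n+\hf,\La]}.
\]

\subsection{Type-II and Type-II$^*$ Bernstein operators}
Proposition~\ref{lim} gives $\bar s_\La^*=\varphi s_\La$, and dually
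$\bar s_\La=(\varphi^\perp)^{-1}s^*_\La$. Both $\varphi$ and $\varphi^\perp$ fix $1$.
The last two formulas of Theorem~\ref{main} therefore follow from the first two and
from the next lemma, which is \cite[Lemma~4.9]{ABLM}. We include a proof.

\begin{lemma}
We have $\bar C_a=\varphi B_a\varphi^{-1}$ and
$\bar B_a=(\varphi^\perp)^{-1}C_a\varphi^\perp$.
\end{lemma}

\begin{proof}
Conjugation $X\mapsto\varphi X\varphi^{-1}$ fixes multiplication by elements of $A$,
and it sends
\[
\Theta(u)\mapsto\Theta(u)H(u),\qquad D\mapsto\partial_{\ta_1},\qquad
E^\perp(-1/u)\mapsto E^\perp(-1/u)V_-(u).
\]
The first two rules come from the definition of $\varphi$ and from \eqref{phi}. For the
third, compare the homomorphisms $\varphi E^\perp(-1/u)$ and
$E^\perp(-1/u)V_-(u)\varphi$. By \eqref{transl} and \eqref{V}, both send $H(y)$ to
$(1-y/u)H(y)$ and $\Theta(y)$ to $\Theta(y)H(y)$, so they are equal. These rules turn
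the first line of \eqref{ops} into the fourth.

Inverting the third rule and replacing $u$ by $1/u$ gives
$H^\perp(u)\mapsto V_-(1/u)^{-1}H^\perp(u)$. Now take adjoints. Conjugation
$X\mapsto(\varphi^\perp)^{-1}X\varphi^\perp$ fixes $E^\perp(-1/u)$, sends $D^\perp$ to
$\ta_1$, and by \eqref{V} sends $H(u)$ to $H(u)V_+(u)=V_+(u)H(u)$. This turns the second
line of \eqref{ops} into the third.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Outlook}\label{Sout}

Propositions~\ref{tri} and \ref{lim} give a definition of the type-I functions that
involves no parameter: $s_\La$ is the only element of $m_\La+M_\La$ that is a combination
of the $\check h_\Om$ with $\Om\ge\La$. The argument does not yield the positivity of the
monomial expansions or the Pieri rules, for which we refer to \cite{JL,ABLM}. Nor have
we treated the negative modes studied in \cite{ABLM}. It would be interesting to derive
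the Pieri rules from Theorem~\ref{main}, reversing the original order of deduction.

\appendix
\section{Components of the vertex operators}\label{App}

In \cite{ABLM} the two components of each operator are combined, using an odd parameter
$\eta$, into
\begin{align*}
B(u;\eta)&=H(u)\,e^{\eta D}\Bigl(\sum_{r\ge0}(-u)^r\tilde e_r\Bigr)E^\perp(-1/u)
 &&=B^{(1)}(u)+\eta B^{(0)}(u),\\
C(u;\eta)&=H(u)\exp\Bigl(\eta\sum_{r\ge0}(-u)^r\partial_{\tilde e_r}^\perp\Bigr)
 E^\perp(-1/u) &&=C^{(0)}(u)+\eta C^{(1)}(u),\\
\bar B(u;\eta)&=V_+(u)H(u)\,e^{\eta\Theta(u)}E^\perp(-1/u)
 &&=\bar B^{(0)}(u)+\eta\bar B^{(1)}(u),\\
\bar C(u;\eta)&=H(u)\,e^{\eta\partial_{\ta_1}}\Theta(u)E^\perp(-1/u)V_-(u)
 &&=\bar C^{(1)}(u)+\eta\bar C^{(0)}(u).
\end{align*}
We check that these components are those of \eqref{ops}. For $\bar C$ this is immediate,
and for $B$ it follows from \eqref{gen}. For $\bar B$, the series $\Theta(u)$ telescopes
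under \eqref{V}, so $V_+(u)\Theta(u)=\ta_1V_+(u)$ as operators. For $C$, \eqref{gen} gives
$\partial_{\tilde e_r}=(-1)^r\sum_{j\ge0}h_j\partial_{\ta_{r+j+1}}$, and \eqref{transl}
gives $h_p^\perp H(u)=H(u)\sum_{r+j=p}u^rh_j^\perp$. Hence
\[
D^\perp H(u)=\sum_{p\ge0}\ta_{p+1}h_p^\perp H(u)
=H(u)\sum_{r,j\ge0}u^r\ta_{r+j+1}h_j^\perp
=H(u)\sum_{r\ge0}(-u)^r\partial_{\tilde e_r}^\perp.
\]

\end{document}
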